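\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Fully nonlinear KdV-type equations without decay]{Well-posedness of fully nonlinear KdV-type equations without decay at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the initial value problem for $u_t=f(u_{xxx},u_{xx},u_x,u,x,t)$ on the line, with data that need not decay or be periodic. For smooth time-independent $f$ and every $1\le p\le\infty$, we determine the open sets of nondegenerate data in $W^{\infty,p}(\R)$ on which the problem is well-posed. They are those on which the integral of $f_{u_{xx}}/|f_{u_{xxx}}|$ over intervals $I$ is bounded below by a multiple of $-\log(2+|I|)$. Elsewhere a generic datum has no solution. A version at finite regularity allows time-dependent $f$ and contains the $H^7$ theorem of Akhunov, Ambrose and Wright. The case $p=\infty$ also gives a sharp criterion for a class of equations with degenerate dispersion, including $K(2,2)$. The existence proof rests on a gauge constructed by dynamic programming.
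\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for the real scalar equation
\begin{equation}\label{eq}
u_t=f(u_{xxx},u_{xx},u_x,u,x,t),\qquad x\in\R .
\end{equation}
Write $z_j$ for the argument occupied by $\dx^ju$. When $f_{z_3}$ stays away from zero the equation is dispersive, and the obstacle to solving it is backwards diffusion. A short wave crossing an interval $I$ is amplified by a factor of about $\exp(-\frac13\int_Ig\,dx)$, where
\[
g=f_{z_2}/|f_{z_3}|.
\]
A bound on this factor is known as a Mizohata condition \cite{Miz}. For nonlinear equations on the line it is usually secured by making the solution decay. We ask what is true for data that are merely bounded.

For semilinear equations with polynomial nonlinearity, Kenig, Ponce and Vega \cite{KPV} proved well-posedness in weighted Sobolev spaces. Harrop-Griffiths \cite{HG} replaced the weights by a summability condition. Hirayama, Kinoshita and Okamoto \cite{HKO} treated quadratic nonlinearities for decaying data with a bounded primitive. Pilod \cite{Pil} showed that the flow of $u_t+u_{xxx}+uu_{xx}=0$ cannot be $C^2$ on $H^s$.

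The fully nonlinear equation was studied by Craig, Kappeler and Strauss \cite{CKS} under a sign condition on $f_{z_2}$, and by Roy \cite{Roy} on the torus. Our starting point is the theorem of Akhunov, Ambrose and Wright \cite{AAW}. They prove well-posedness in $H^7(\R)$ when $f(0,x,t)=0$ and $f_{z_2}/f_{z_3}$ is a total derivative plus a term that vanishes quadratically at $z=0$. The quadratic term is integrable because the solution lies in $L^2$.

Necessary conditions are best understood for linear equations. See \cite{Akh} for $L^2$, and \cite{Ich,ABZ} for the logarithmic conditions which govern $H^\infty$. Kondo and Okamoto \cite{KO} recently characterized the semilinear Schr\"odinger equations that are well-posed in $H^s(\R)$.

For bounded data, Zhao \cite{Zhao} proved local well-posedness for a class of equations with constant dispersion and at most one derivative in the nonlinearity. For KdV itself, uniqueness is proved in \cite{CKV} and global well-posedness for smooth data in \cite{KdV}. These equations have $g=0$. Degenerate dispersion has been studied by Germain, Harrop-Griffiths and Marzuola \cite{GHM}, who constructed solutions of one Hamiltonian model, and by Jeong and Oh \cite{JO}, who proved ill-posedness at the critical order of degeneracy.

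We remove from the theorem of \cite{AAW} both the decay of the data and the structural hypothesis on $f$. In their place we assume a one-sided Mizohata bound, with logarithmic growth allowed, for data near the given one. For time-independent $f$ this assumption is also necessary. Passing from a bound on data to an energy estimate is the main difficulty. The usual gauge, built from $\int^xg$, is unbounded here, and so is its time derivative. We replace it by the value function of a minimization problem, in the spirit of Ma\~n\'e's subsolutions in Lagrangian dynamics \cite{Mane}.

Several other ingredients are borrowed. The gauged energies and the use of three derivatives in the difference estimate follow \cite{AAW}. The function spaces are of the type used in \cite{MMT,HG,Zhao}. The summation of regularized solutions with frequency envelopes follows \cite{BS,IT}. Wave packets and Baire's theorem are used to prove nonexistence in \cite{KO}; see also \cite{JO}.

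Section 2 states the results, and Section 3 sets up the regularized problem. The gauge and a linear estimate are in Section 4, and the nonlinear estimates are in Section 5. We pass to the limit in Section 6. Section 7 proves necessity, and Section 8 proves the corollaries.

\section{Statement of the results}

Fix $1\le p\le\infty$. Put $Ju=(u_{xxx},u_{xx},u_x,u)$ and $F[u]=F(Ju,x,t)$. Let $Y^k=W^{k,p}\cap W^{k,\infty}$, with the sum of the norms, and let $Y^\infty=\bigcap_kY^k=W^{\infty,p}$. This Fr\'echet space is $H^\infty$ for $p=2$ and $C_b^\infty$ for $p=\infty$.

The letters $\lambda,\mu$ denote dyadic numbers $1,2,4,\dots$. Let $P_{\le\lambda}$ have symbol $\varphi(\xi/\lambda)$, where $\varphi$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_1=P_{\le1}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. Since frequency $\lambda$ travels at speed about $\lambda^2$, we set
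\[
\norm v_{m,\lambda}=\sum_{j\le m}\Big\lVert\big(\norm{\dx^jv}_{L^2(\lambda^2i,\lambda^2(i+1))}\big)_{i\in\mathbb Z}\Big\rVert_{\ell^p},
\qquad
\norm v_{X^s}^2=\sum_\lambda\lambda^{2s}\norm{P_\lambda v}_{0,\lambda}^2 .
\]
For $p=2$ we have $X^s=H^s$. For $p=\infty$ we have $W^{m,\infty}\subset X^s$ when $m>s+1$. Let $s_p=\max(\frac12,\frac2p-1)$.

We use two conditions, the first on $f$ and the second on the pair $(f,u_0)$.

\begin{description}
\item[Condition (H$_r$)] The function $f$ is continuous on $\R^4\times\R\times[0,1]$. On each set $|z|\le R$, its derivatives in $(z,x)$ of order at most $r$ are bounded, and $f_{z_2},f_{z_3}$ are uniformly Lipschitz in $t$. Moreover $\sup_t\norm{f(0,\cdot,t)}_{W^{r,p}}<\infty$.
\item[Condition (M)] There are an integer $k\ge3$ and constants $\kappa,A\ge0$, $0<\delta\le1$ with the following properties. First, $|f_{z_3}(z,x,t)|\ge\delta$ whenever $|z-Ju_0(x)|\le\delta$ and $0\le t\le\delta$. Second,
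\begin{equation}\label{M}
\int_Ig(Jv(x),x,\tau(x))\,dx\ge-A-\kappa\log(1+|I|)-A\int_I|\tau'|\,dx
\end{equation}
for all $v$ with $\norm{v-u_0}_{Y^k}\le\delta$, all bounded intervals $I$, and all smooth $\tau:\R\to[0,\delta]$.
\end{description}

The last requirement of (H$_r$) is automatic for $p=\infty$, and (H$_\infty$) means (H$_r$) for all $r$. If $g$ does not depend on $t$, the function $\tau$ plays no role in (M). Condition (M) persists when $k$ is increased, so we always take $k>1+2\kappa/3$.

By a \emph{solution} on $[0,T]$ we mean a function $u\in L^\infty([0,T];W^{6,\infty})$ satisfying \eqref{eq} in distributions. Such a function is Lipschitz in time with values in $W^{3,\infty}$, so it is a classical solution.

\begin{thm}\label{main}
Let $u_0$ satisfy (M). Let $s>k+3+s_p$ and $\sigma=s+2\kappa/3$, and suppose $u_0\in X^\sigma$. Let $K$ be the least integer with $2K>\sigma-2$, and assume (H$_r$) with $r\ge2K+k+2$. Then there are $T,\eta>0$ such that the following hold for all data $v_0$ with $\norm{v_0-u_0}_{X^\sigma}<\eta$.
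\begin{itemize}
\item There is a solution $u\in C([0,T];X^s)$ with $u(0)=v_0$.
\item It is unique in $L^\infty([0,T'];W^{k+3,\infty})$ for every $T'\le T$.
\item The map $v_0\mapsto u$ is continuous from $X^\sigma$ to $C([0,T];X^s)$.
\item If $r=\infty$, this map is also continuous from $Y^\infty$ to $C([0,T];Y^\infty)$.
\end{itemize}
The numbers $T,\eta$ depend only on $p$, $s$, $\norm{u_0}_{X^\sigma}$ and the constants in (H$_r$) and (M).
\end{thm}

Negative times are covered by applying the theorem to $-f(z,x,-t)$, which changes the sign of $g$.

For smooth data the criterion is exact. Let $\cN\subset Y^\infty$ be the open set of data $v$ with $\inf_x|f_{z_3}[v](x,0)|>0$. For $v\in\cN$ consider the property
\begin{equation}\label{L}
\inf_I\ \frac1{\log(2+|I|)}\int_Ig[v](x,0)\,dx>-\infty ,
\end{equation}
where $I$ runs over bounded intervals. Let $\cG$ be the interior of the set of $v\in\cN$ satisfying \eqref{L}.

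\begin{thm}\label{iff}
Assume (H$_\infty$).
\begin{enumerate}
\item[(a)] If $g$ does not depend on $t$, every $u_0\in\cG$ satisfies (M), so the problem is well-posed in $Y^\infty$ near $u_0$.
\item[(b)] The data in a dense $G_\delta$ subset of $\cN\setminus\cG$ have no solution on any interval $[0,T]$, $T>0$.
\end{enumerate}
Thus, for time-independent $f$ and an open set $\mathcal U\subset\cN$, the following are equivalent: every datum in $\mathcal U$ satisfies \eqref{L}; every datum in $\mathcal U$ has a solution; the problem is well-posed in $Y^\infty$ near every datum in $\mathcal U$.
\end{thm}

Exceptional data in (b) do occur. For example, $u=0$ solves $u_t=u_{xxx}-u_{xx}$.

The next two corollaries make the criterion explicit.

\begin{coro}\label{structure}
Assume the first part of (M). Suppose that, for $0\le t\le\delta$ and $\norm{v-u_0}_{Y^3}\le\delta$,
\begin{equation}\label{struct}
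g[v]\ge\dx\big(g_D[v]\big)-C|Jv|^p,
\end{equation}
where the last term is omitted if $p=\infty$. Here $g_D(z_2,z_1,z_0,x,t)$ is bounded and uniformly Lipschitz in $t$ on the range concerned, and $g_D[v]$ is Lipschitz in $x$. Then (M) holds with $k=3$ and $\kappa=0$. Hence Theorem \ref{main} applies for every $s>6+s_p$, with no loss of derivatives.
\end{coro}

\begin{rem}
The hypotheses (A1)--(A3) of \cite{AAW} give (H$_{11}$) and \eqref{struct} with $p=2$, in both time directions. For $\frac{13}2<s<8$ we have $K=3$, so $r=11$ suffices. The theorem of \cite{AAW} is therefore the case $p=2$, $s=7$.

With $p=\infty$ and smooth $f$, the corollary applies to all nondegenerate data in $W^{8,\infty}$ if $f_{z_2}\ge0$. The same is true for Hamiltonian equations $u_t=\dx\frac{\delta}{\delta u}\int H(u,u_x)\,dx$, where $f_{z_2}[u]=2\dx(f_{z_3}[u])$.
\end{rem}

\begin{coro}\label{threshold}
Let $p<\infty$, and let $f=f(z)$ be smooth with $f(0)=0$ and $f_{z_3}(0)\neq0$. Let $m\in\{0,1,\dots,\infty\}$ be the least degree for which the homogeneous Taylor term $g_m$ of $g$ at $0$ is not the total derivative of a polynomial in $u,u_x,u_{xx}$. If $p\le m$, the problem is well-posed in $Y^\infty$ in both time directions near every datum in $\cN$. If $p>m$, this is true near no datum.
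\end{coro}

The case $p=\infty$ also reaches data for which the dispersion vanishes. Consider
\begin{equation}\label{deg}
u_t=u^\alpha u_{xxx}+c_1u^{\alpha-1}u_xu_{xx}+c_2u^{\alpha-2}u_x^3+c_3u^\gamma u_x,\qquad\alpha>0,\quad\gamma\ge\alpha/3 .
\end{equation}
Let $\varrho$ be smooth, positive and bounded on an open interval $\Omega$. Assume that $y=\int\varrho^{-\alpha/3}dx$ maps $\Omega$ onto $\R$, and that $\ell=\log\varrho$ satisfies $\ell_y\in C_b^\infty(\R_y)$. This coordinate is the one used in \cite{GHM}. We look for solutions on $\Omega$ of the form $u=\varrho e^v$.

\begin{coro}\label{degenerate}
If there is a constant $C$ such that
\begin{equation}\label{degcond}
(3+c_1-\alpha)\big(\ell(y')-\ell(y)\big)\ge-C\log(2+y'-y)\quad\text{for all }y<y',
\end{equation}
then \eqref{deg} is well-posed for $v$ in $C_b^\infty(\R_y)$ near every datum. Otherwise, for generic $v(0)\in C_b^\infty(\R_y)$, there is no solution with $v\in L^\infty([0,T];W^{6,\infty}(\R_y))$ for any $T>0$.
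\end{coro}

Examples are given in Section 8. They include Gaussian and compactly supported data for $K(2,2)$.

\begin{rem}
We do not claim that the exponent $6+s_p$ is optimal, and special equations can be solved at much lower regularity. When $g$ depends on $t$, a gap remains between the sufficient condition (M) and the necessary condition in Theorem \ref{iff}(b).
\end{rem}

\subsection{Notation}
We write $a\les b$ for $a\le Cb$, and $a\approx b$ if $a\les b\les a$. For a positive weight $\psi$, we put $\norm w_{L^2(\psi)}^2=\int\psi w^2dx$. The reflection $x\mapsto-x$ changes the sign of $f_{z_3}$ and preserves $g$, so we assume $f_{z_3}>0$ along the data. In Sections 3--6 the hypotheses of Theorem \ref{main} are in force. Constants there may depend on the quantities listed in that theorem and on the number of derivatives being estimated, but never on $\lambda$. Note that $K\ge3$.

\section{Regularizations}

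\subsection{Data regularization}
\begin{lem}\label{norms}
For $m\ge0$ and dyadic $\lambda,\mu$,
\begin{gather}
\norm v_{m,\lambda}\les\max(\lambda/\mu,\mu/\lambda)\norm v_{m,\mu},\qquad
\norm{P_\mu v}_{m,\lambda}\les\mu^m\norm{P_\mu v}_{0,\lambda}\les\norm v_{m,\lambda},\label{n1}\\
\norm v_{Y^m}\les\lambda\norm v_{m+1,\lambda},\qquad\norm v_{m,\lambda}\les\lambda\norm v_{Y^{m+1}},\label{n2}\\
\norm{P_\lambda v}_{Y^m}\les\lambda^{m+s_p}\norm{P_\lambda v}_{0,\lambda}.\label{n3}
\end{gather}
In particular $X^s\subset Y^m$ if $s>m+s_p$, and $Y^m\subset X^s$ if $m>s+2$.
\end{lem}

\begin{proof}
If $\lambda\ge\mu$, an interval of length $\lambda^2$ consists of $(\lambda/\mu)^2$ intervals of length $\mu^2$. On that many points the $\ell^2$ and $\ell^p$ norms differ by a factor of at most $\lambda/\mu$. This proves the first inequality. Translations, and hence convolutions with $L^1$ functions, are uniformly bounded for $\norm\cdot_{0,\lambda}$, which gives the rest of \eqref{n1}. For \eqref{n2}, use Sobolev's inequality on unit intervals and then \eqref{n1}. Finally, \eqref{n3} follows from Bernstein's inequality on each interval, with rapidly decaying tails, and from H\"older's inequality when $p<2$.
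\end{proof}

Put $\eps=\min(1,2K+2-\sigma)>0$, and associate with $v_0\in X^\sigma$ the frequency envelope
\[
c_\lambda=\lambda^{-\eps}+\sum_\mu\min(\lambda/\mu,\mu/\lambda)^\eps\mu^\sigma\norm{P_\mu v_0}_{0,\mu}.
\]
The map $v_0\mapsto(c_\lambda)$ is Lipschitz from $X^\sigma$ to $\ell^2$, and $c_{2\lambda}\approx c_\lambda$. By \eqref{n1},
\begin{equation}\label{data}
\norm{P_\lambda v_0}_{3,\lambda}\les\lambda^{3-\sigma}c_\lambda,\qquad
\norm{P_{\le\lambda}v_0}_{m,\lambda}+\lambda\les\lambda^{m-\sigma}c_\lambda\quad(m\ge2K+3).
\end{equation}

\subsection{Parabolic regularization of the equation}
Let $D_\lambda=\lambda^{-2K}(-\dx^2)^K$, and let $u^\lambda$ solve
\begin{equation}\label{reg}
u^\lambda_t=f[u^\lambda]-D_\lambda u^\lambda,\qquad u^\lambda(0)=P_{\le\lambda}v_0 .
\end{equation}
For $0<t\le1$, the operator $e^{-tD_\lambda}$ maps $Y^m$ to $Y^{m+j}$ with norm at most $C_\lambda t^{-j/2K}$. For $m\le r-1$, the map $u\mapsto f[u]$ is bounded and Lipschitz from bounded subsets of $Y^{m+3}$ to $Y^m$.

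The contraction principle therefore gives a local solution in $L^\infty Y^3$, which continues as long as its $Y^3$ norm stays bounded. Repeated use of Duhamel's formula bounds it in $Y^{r+2K-2}$. By interpolation it is H\"older continuous in time in every lower $Y^m$. For fixed $\lambda$, the local lifespan and these bounds are uniform for $v_0$ in bounded subsets of $Y^0$.

\subsection{The controlling norm}
Define
\[
N_\lambda(v)=\norm v_{Y^{k+3}}+\lambda^{-2K}\norm v_{Y^{k+2K}}.
\]
By Lemma \ref{norms} we can fix $\eta\le1$, $\lambda_1$ and $R$ so that, for $\norm{v_0-u_0}_{X^\sigma}<\eta$ and $\lambda\ge\lambda_1$,
\[
\norm{P_{\le\lambda}v_0-u_0}_{Y^k}\le\delta/2,\qquad N_\lambda(P_{\le\lambda}v_0)\le R .
\]
Let $M=R+3$. As long as $N_\lambda(u^\lambda)\le M$, the equation and interpolation give a constant $M'$ with
\begin{equation}\label{ctrl}
\norm{u_t^\lambda}_{Y^k}\le M',\qquad|\dx^{3+j}u^\lambda|\les\lambda^j\quad(0\le j\le2K).
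\end{equation}
Put $T_1=c\delta/(1+M')$, where $c=c(k)\le1$ is fixed in the proof of Lemma \ref{gauge}. For $\lambda\ge\lambda_1$ and $T\le T_1$, we say that $u^\lambda$ is \emph{controlled} on $[0,T]$ if it exists there and satisfies $N_\lambda(u^\lambda)\le M$.

\section{The gauge and a linear estimate}

The following lemma is the only place in the proof of Theorem \ref{main} where \eqref{M} is used.

\begin{lem}\label{gauge}
Let $T\le T_1$. Suppose that $\norm{u(0)-u_0}_{Y^k}\le\delta/2$, and that $\norm u_{Y^{k+3}}\le M$ and $\norm{u_t}_{Y^k}\le M'$ on $[0,T]$. Then $\norm{u(t)-u_0}_{Y^k}\le\delta$, and for each $\lambda$ there is a function $\Theta$ on $\R\times[0,T]$ with
\begin{equation}\label{Theta}
\Theta_x\le g[u]+\lambda^{-2},\qquad-C-2\kappa\log\lambda\le\Theta\le C,\qquad|\Theta_t|\le C .
\end{equation}
Moreover, $\Theta_x-g[u]$ and each of its $x$-derivatives are bounded uniformly in $\lambda$.
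\end{lem}

\begin{proof}
Choose $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\sum_l\zeta(x-l)=1$. Given any times $t_l\in[0,T]$, $l\in\mathbb Z$, glue the corresponding time slices of $u$:
\[
v(x)=\sum_l\zeta(x-l)u(x,t_l),\qquad\tau(x)=\sum_l\zeta(x-l)t_l .
\]
We have
\[
v-u(0)=\int_0^T\Big(\sum_{l:\,t_l\ge t}\zeta(\cdot-l)\Big)u_t(t)\,dt,
\]
and the sum in parentheses is bounded in $W^{k,\infty}$. Hence $\norm{v-u(0)}_{Y^k}\le C(k)TM'\le\delta/2$ if $c$ is small. Thus $v$ and $\tau$ are admissible in \eqref{M}. Taking all $t_l$ equal proves the first assertion.

On $[l,l+1]$ we have
\[
|Jv-Ju(\cdot,t_l)|+|\tau-t_l|+|\tau'|\les|t_{l+1}-t_l| .
\]
Put $G_l(t)=\lambda^{-2}+\int_l^{l+1}g[u](x,t)\,dx$. These functions are uniformly bounded and uniformly Lipschitz. Since $g$ is Lipschitz in $(z,t)$ on the region in (M), inequality \eqref{M} with $I=[i,j]$ gives a constant $B$ such that
\begin{equation}\label{cost}
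\sum_{l=i}^{j-1}\Big(G_l(t_l)+B|t_{l+1}-t_l|\Big)\ge-A-\kappa\log(1+j-i)+\frac{j-i}{\lambda^2}\ge-C-2\kappa\log\lambda .
\end{equation}
In the last step we used $\log(1+L)\le2\log\lambda+\log(1+L\lambda^{-2})$.

Let $\theta_j(t)$ be the infimum of the left side of \eqref{cost} over all $i\le j$ and all $t_i,\dots,t_j$ with $t_j=t$. The empty sum is allowed, so
\[
-C-2\kappa\log\lambda\le\theta_j\le0 .
\]
The time $t_j$ enters each sum only through $B|t_j-t_{j-1}|$, so $\theta_j$ is $B$-Lipschitz. Extending a sequence by $t_{j+1}=t_j$ shows that $\theta_{j+1}\le\theta_j+G_j$. Conversely, a sum ending at $t_{j+1}=t$ is either empty or at least $\theta_j(t_j)+G_j(t_j)+B|t-t_j|$. Hence $\theta_{j+1}\ge\theta_j-\sup|G_j|$.

It follows that $d_j=\theta_j+G_j-\theta_{j+1}$ is nonnegative, bounded and Lipschitz, uniformly in $j$ and $\lambda$. Take $\zeta_0\in C_c^\infty(0,1)$ with $\zeta_0\ge0$ and $\int\zeta_0=1$. For $j\le x\le j+1$ define
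\[
\Theta(x,t)=\theta_j(t)+\int_j^x\Big(g[u](x',t)+\lambda^{-2}-d_j(t)\zeta_0(x'-j)\Big)dx' .
\]
The definitions agree at the integers, and all the assertions follow.
\end{proof}

We will use the following interpolation inequality. If $|\psi_x|\le C_0\psi$, $0\le j<m$ and $\epsilon>0$, then for all $\lambda\ge1$,
\begin{equation}\label{interp}
\lambda^{-j}\norm{\dx^jw}_{L^2(\psi)}\le\epsilon\lambda^{-m}\norm{\dx^mw}_{L^2(\psi)}+C_\epsilon\norm w_{L^2(\psi)} .
\end{equation}
It follows from the unweighted inequality on intervals of length $1/\lambda$, on which $\psi$ is comparable to a constant.

\begin{lem}\label{linear}
Let $\psi>0$ belong to $L_t^\infty L_x^1$, and suppose that
\[
\norm{a_j}_{W^{j,\infty}}\le C_0,\qquad|\psi_t|+\sum_{j\le3}|\dx^j\psi|\le C_0\psi,\qquad3(a_3\psi)_x-2a_2\psi\le C_0\lambda^{-2}\psi .
\]
Write $\mathcal L=a_3\dx^3+a_2\dx^2+a_1\dx$, and let $h\in L^\infty_tL^2(\psi)$.
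\begin{enumerate}
\item[(a)] If $w\in L^\infty W^{3,\infty}$ and $w_t=\mathcal Lw+h$, then
\[
\frac d{dt}\norm w_{L^2(\psi)}^2\le C\norm w_{L^2(\psi)}^2+2\norm w_{L^2(\psi)}\norm h_{L^2(\psi)}+C_0\lambda^{-2}\norm{w_x}_{L^2(\psi)}^2 .
\]
\item[(b)] If $w\in L^\infty W^{K,\infty}$, $w_t=\mathcal Lw+h-D_\lambda w$, and $|\dx^j\psi|\le C_0\lambda^j\psi$ for $j\le K$, then the same inequality holds without its last term.
\end{enumerate}
Here $C$ depends only on $C_0$ and $K$.
\end{lem}

\begin{proof}
Integration by parts gives
\[
2\int\psi w\mathcal Lw=\int\big(3(a_3\psi)_x-2a_2\psi\big)w_x^2+\int\big(-(a_3\psi)_{xxx}+(a_2\psi)_{xx}-(a_1\psi)_x\big)w^2,
\]
which proves (a). In (b) the energy identity, justified by mollifying in $x$, has the additional term $-2\lambda^{-2K}\int\dx^K(\psi w)\dx^Kw$. By Leibniz's rule and \eqref{interp}, this is at most
\[
-\lambda^{-2K}\norm{\dx^Kw}_{L^2(\psi)}^2+C\norm w_{L^2(\psi)}^2 .
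\]
By \eqref{interp} again, the negative part absorbs $C_0\lambda^{-2}\norm{w_x}^2_{L^2(\psi)}$, up to a multiple of $\norm w^2_{L^2(\psi)}$.
\end{proof}

Let $u$ and $\Theta$ be as in Lemma \ref{gauge}, and put $a=f_{z_3}[u]\ge\delta$ and $b=f_{z_2}[u]$. For $i\in\mathbb Z$ and $m\ge3$, our weights are
\[
\chi_i(x)=\sech(\lambda^{-2}x-i),\qquad\psi=\chi_ie^{2\Theta/3},\qquad\psi_m=a^{2m/3-1}\psi .
\]
By \eqref{Theta},
\begin{equation}\label{sign}
3(a\psi_m)_x-2(b+ma_x)\psi_m=a\psi_m\big(2\Theta_x-2g[u]+3\chi_i'/\chi_i\big)\le5\lambda^{-2}a\psi_m .
\end{equation}
Thus Lemma \ref{linear}(a) applies to $\psi_m$ with $a_3=a$ and $a_2=b+ma_x$. It also applies to $\psi$ with $\mathcal L=0$. If $u=u^\lambda$ is controlled, then \eqref{ctrl} shows that part (b) applies as well, with either $D_\lambda$ or $D_{\lambda/2}$. Finally,
\begin{equation}\label{compare}
\lambda^{-4\kappa/3}\chi_i\les\psi\approx\psi_m\les\chi_i,\qquad
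\big\lVert\big(\norm v_{L^2(\chi_i)}\big)_i\big\rVert_{\ell^p}\approx\norm v_{0,\lambda},
\end{equation}
where the last relation follows from Young's inequality for sequences.

\section{Nonlinear a priori estimates}

\subsection{High derivatives}
\begin{prop}\label{high}
If $u=u^\lambda$ is controlled on $[0,T]$ and $6\le m\le r-1$, then on $[0,T]$
\[
\norm{u(t)}_{m,\lambda}\les\lambda^{2\kappa/3}\big(\norm{u(0)}_{m,\lambda}+\lambda\big).
\]
\end{prop}

\begin{proof}
By the chain rule, $\dx^m(f[u])$ is a linear combination of terms
\[
(\dx^{i_0}\partial_{z_{j_1}}\cdots\partial_{z_{j_q}}f)[u]\prod_{l=1}^q\dx^{m_l}u,\qquad m_l=i_l+j_l,\quad i_1,\dots,i_q\ge1,\quad\sum_{l=0}^qi_l=m .
\]
If some $m_l\ge m+1$, then $i_l\ge m-2$, and all the other factors have order at most five. Hence
\[
\dx^m(f[u])=a\,\dx^{m+3}u+(b+ma_x)\dx^{m+2}u+a_1\dx^{m+1}u+h,
\]
where $\norm{a_1}_{W^{1,\infty}}\les1$ and $h$ collects the terms with all $m_l\le m$. We claim that, on every unit interval $I$,
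\begin{equation}\label{rem}
\norm h_{L^2(I)}\les\norm u_{H^m(I)}+\norm{\dx^mf(0,\cdot,t)}_{L^2(I)} .
\end{equation}
The term with $q=0$ is bounded by $|\dx^mf(0,x,t)|+C|Ju|$. If $q\ge1$ and at most one $m_l$ exceeds six, we bound all factors except the highest in $L^\infty$. If two or more exceed six, then $n_l=m_l-6\le i_l-3$ for those factors, so their sum $N=\sum n_l$ is at most $m-6$. The Gagliardo--Nirenberg inequality
\[
\norm{\dx^{n_l}V}_{L^{2N/n_l}(I)}\les\norm V_{L^\infty}^{1-n_l/N}\norm V_{H^N(I)}^{n_l/N},\qquad V=\dx^6u,
\]
and H\"older's inequality then give \eqref{rem}.

Let $E_i=\norm u_{L^2(\psi)}^2+\norm{\dx^mu}_{L^2(\psi_m)}^2$. By \eqref{interp}, this controls all intermediate derivatives in $L^2(\psi)$. Apply Lemma \ref{linear}(b) to $\dx^mu$, and also to $u$ with $\mathcal L=0$ and source $f[u]$. The weights are comparable to constants on unit intervals, so \eqref{rem} and Gronwall's inequality give
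\begin{equation}\label{Ei}
E_i(t)^{1/2}\les e_i:=\sum_{j\le m}\Big(\norm{\dx^ju(0)}_{L^2(\chi_i)}+\int_0^1\norm{\dx^jf(0,\cdot,t')}_{L^2(\chi_i)}dt'\Big).
\end{equation}
By \eqref{n2} and (H$_r$), $\norm{(e_i)}_{\ell^p}\les\norm{u(0)}_{m,\lambda}+\lambda$. Now use \eqref{compare}.
\end{proof}

\subsection{Differences}
We have $\dx^3(f[u])=a\,\dx^6u+\Gamma_1\dx^5u+\Gamma_0$, where $\Gamma_1=b+3a_x$, and $\Gamma_0,\Gamma_1$ are functions of $(\dx^4u,Ju,x,t)$. Let $\tilde u$ be another function bounded in $W^{6,\infty}$, and put $w=\tilde u-u$. The mean value theorem gives
\begin{equation}\label{diffid}
\dx^3\big(f[\tilde u]-f[u]\big)=a\,\dx^6w+(b+3a_x)\dx^5w+a_1\dx^4w+h,\qquad|h|\les|Jw| .
\end{equation}
Here $a$ and $b$ are evaluated along $u$, and
\[
a_1=\int_0^1\big(\partial_{z_4}\Gamma_1[u+\theta w]\,\dx^5\tilde u+\partial_{z_4}\Gamma_0[u+\theta w]\big)d\theta
\]
is bounded in $W^{1,\infty}$. In particular, a gauge is needed only for $u$.

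\begin{prop}\label{diff}
Let $u=u^\lambda$ be controlled on $[0,T]$.
\begin{enumerate}
\item[(a)] If $\tilde u^\lambda$ is a controlled solution with another datum, then
\[
\norm{\tilde u^\lambda(t)-u^\lambda(t)}_{3,\lambda}\les\lambda^{2\kappa/3}\norm{\tilde u^\lambda(0)-u^\lambda(0)}_{3,\lambda}.
\]
\item[(b)] If $u^{\lambda/2}$ is controlled on $[0,T]$, then $w^\lambda=u^\lambda-u^{\lambda/2}$ satisfies
\begin{equation}\label{wl}
\mu^s\norm{P_\mu w^\lambda(t)}_{0,\mu}\les\min(\lambda/\mu,\mu/\lambda)\,c_\lambda\quad\text{for all }\mu .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tilde u$ be the second solution, $\tilde\lambda\in\{\lambda,\lambda/2\}$ its parameter, and $w=\tilde u-u$. Then
\[
w_t=f[\tilde u]-f[u]-D_{\tilde\lambda}w+(D_\lambda-D_{\tilde\lambda})u .
\]
Apply Lemma \ref{linear}(b) to $w$ with weight $\psi$ and $\mathcal L=0$. Apply it also to $\dx^3w$ with weight $\psi_3$, using \eqref{diffid}. In case (a) the last term of the equation vanishes, and Gronwall's inequality and \eqref{compare} give the claim.

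In case (b), the last term and its third derivative are bounded in $L^2(\psi)$ by $C\lambda^{-2K}e_i$, by \eqref{Ei} with $m=2K+3$. Gronwall's inequality, \eqref{compare} and \eqref{data} give
\[
\norm{w^\lambda}_{3,\lambda}\les\lambda^{2\kappa/3}\Big(\norm{P_\lambda v_0}_{3,\lambda}+\lambda^{-2K}\big(\norm{u(0)}_{2K+3,\lambda}+\lambda\big)\Big)\les\lambda^{3-s}c_\lambda .
\]
Put $n=2K+k+1\le r-1$. Proposition \ref{high} and \eqref{data} give
\begin{equation}\label{hn}
\norm{u^\lambda}_{n,\lambda}+\norm{w^\lambda}_{n,\lambda}\les\lambda^{n-s}c_\lambda .
\end{equation}
By \eqref{n1}, the left side of \eqref{wl} is therefore at most $C(\mu/\lambda)^{s-4}c_\lambda$ for $\mu\le\lambda$, and at most $C(\lambda/\mu)^{n-s-1}c_\lambda$ for $\mu\ge\lambda$. Both exponents exceed one.
\end{proof}

\subsection{A uniform time of existence}
\begin{prop}\label{uniform}
There are $\lambda_0$ and $T>0$, independent of $v_0$, such that $u^\lambda$ is controlled on $[0,T]$ for all $\lambda\ge\lambda_0$.
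\end{prop}

\begin{proof}
Let $\beta=\frac12\min(1,s-k-3-s_p)$. Suppose $u^\lambda$ and $u^{\lambda/2}$ are controlled on some interval. Then \eqref{wl} with \eqref{n3}, and \eqref{hn} with \eqref{n2}, give on that interval
\begin{equation}\label{small}
\norm{w^\lambda}_{Y^{k+3}}\le C_*\lambda^{-\beta},\qquad\lambda^{-2K}\norm{u^\lambda}_{Y^{k+2K}}\le C_*\lambda^{k+2-s}\le C_*\lambda^{-1}.
\end{equation}
Choose $\lambda_0\ge\lambda_1$ with $C_*\sum_{\lambda>\lambda_0}\lambda^{-\beta}\le1$ and $C_*/\lambda_0\le\frac12$. Then use the local theory of \eqref{reg} to choose $T\le T_1$ so that $N_{\lambda_0}(u^{\lambda_0})\le R+1$ on $[0,T]$.

Suppose that $u^\mu$ is controlled on $[0,T]$ for $\lambda_0\le\mu<\lambda$. The solution $u^\lambda$ is controlled for a short time, because $N_\lambda(u^\lambda(0))\le R$. For as long as it remains controlled, the identity $u^\lambda=u^{\lambda_0}+\sum_{\lambda_0<\mu\le\lambda}w^\mu$ and \eqref{small} give $N_\lambda(u^\lambda)\le R+\frac52<M$. By continuity it is controlled on all of $[0,T]$. The proposition follows by induction.
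\end{proof}

\section{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Each $u^\lambda$ belongs to $C([0,T];X^s)$, by Lemma \ref{norms} and the local theory. By \eqref{wl} and Young's inequality, $u^\lambda$ converges in this space to a function $u$, with
\begin{equation}\label{tail}
\sup_t\norm{u-u^\lambda}_{X^s}^2\les\sum_{\mu>\lambda}c_\mu^2 .
\end{equation}
Since $X^s\subset Y^{k+3}$ and $D_\lambda u^\lambda\to0$ uniformly by \eqref{small}, $u$ is a solution with $u(0)=v_0$. It inherits the hypotheses of Lemma \ref{gauge}.

\emph{Uniqueness.} Let $\tilde u\in L^\infty W^{k+3,\infty}$ be another solution with the same datum, and put $w=\tilde u-u$. For any $\lambda$, form the weights of $u$ with $i=0$, and let $E=\norm w_{L^2(\psi)}^2+\norm{\dx^3w}_{L^2(\psi_3)}^2$. By Lemma \ref{linear}(a), \eqref{diffid} and \eqref{interp},
\[
E'\les E+\lambda^{-2}\norm{\dx^4w}_{L^2(\psi)}^2\les E+\lambda^{-2k}\norm{\dx^{k+3}w}_{L^2(\psi)}^2\les E+\lambda^{2-2k}.
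\]
As $E(0)=0$, Gronwall's inequality and \eqref{compare} give
\[
\int_{|x|\le\lambda^2}w^2\,dx\les\lambda^{4\kappa/3+2-2k}.
\]
The exponent is negative, so letting $\lambda\to\infty$ gives $w=0$.

\emph{Continuity.} Along a convergent sequence of data the envelopes converge in $\ell^2$. Hence the right side of \eqref{tail} is uniformly small for large $\lambda$. For fixed $\lambda$, the regularized solutions converge in $\norm\cdot_{3,\lambda}$ by Proposition \ref{diff}(a), and are bounded in $\norm\cdot_{n,\lambda}$. As $n>s+1$, \eqref{n1} shows that they converge in $X^s$, uniformly in time.

\emph{Smooth data.} Let $r=\infty$ and $v_0\in Y^\infty$. Proposition \ref{high} and \eqref{n2} give, for every $m$,
\[
\norm{u^\lambda}_{Y^m}\le C_m\lambda^{2+2\kappa/3}\big(1+\norm{v_0}_{Y^{m+7}}\big)\quad\text{on }[0,T].
\]
The power of $\lambda$ does not depend on $m$. Interpolating with \eqref{small}, we find that $\sum w^\lambda$ converges in every $C([0,T];Y^m)$, with bounds that are uniform on bounded subsets of $Y^\infty$. Continuity in $Y^\infty$ follows by interpolation from continuity in $X^s$.
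\end{proof}

\section{Necessity of the Mizohata condition}

We now assume only (H$_\infty$). The next proposition shows that if a solution exists, then its datum has very little high frequency content at the entrance to an amplifying interval. The constant depends only on the $W^{6,\infty}$ bound of the solution, which is what allows us to treat smooth data.

For $v\in\cN$ and an interval $I=[x_0,x_1]$, put
\begin{equation}\label{omega}
\omega(x)=\exp\Big(\frac13\int_x^{x_1}g[v](x',0)\,dx'\Big),\qquad x\in I .
\end{equation}

\begin{prop}\label{smoothing}
For each integer $\nu\ge1$ there is a constant $C_\nu\ge\nu$ with the following property. Let $u$ be a solution on $[0,1/\nu]$ with $u(0)=v$, $\norm u_{W^{6,\infty}}\le\nu$ and $f_{z_3}[u]\ge1/\nu$. Let $\Lambda\ge C_\nu$ and $|I|\le\Lambda$, and suppose $\frac12\Lambda^{-\nu}\le\omega\le2$ on $I$. Then
\[
|P_\lambda v(x_0)|\le C_\nu\lambda^{-5}\omega(x_0)\qquad\text{for all }\lambda\ge\Lambda^{15}.
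\]
\end{prop}

\begin{proof}
Constants may depend on $f$ and $\nu$, and $\Lambda$ is large. Extend $\omega$ continuously by constants outside $I$. For $0\le j\le\nu$ let
\begin{gather*}
Q_j=[x_0-\nu+j,\infty)\times[0,(\nu-j)/\Lambda],\qquad\mu_j=\Lambda^{14+j/\nu},\\
S_j=\sup\big\{\lambda^{5-i}|\dx^iP_\lambda u(x,t)|/\omega(x):(x,t)\in Q_j,\ \lambda\ge\mu_j,\ 0\le i\le3\big\}.
\end{gather*}
The $W^{6,\infty}$ bound gives $S_j\les\Lambda^\nu$. It suffices to prove
\begin{equation}\label{step}
S_{j+1}\les1+\Lambda^{-1}S_j,
\end{equation}
since then $S_\nu\les1$.

Fix $(x_*,t_*)\in Q_{j+1}$, $\lambda\ge\mu_{j+1}$ and $i\le3$. We may assume $x_*\le x_1$, since $\omega=1$ to the right of $x_1$. Call a quantity \emph{negligible} if it is $O(\lambda^{-q})$ for every $q$. Since $\Lambda\le\lambda$, factors that are fixed powers of $\Lambda$ do not affect negligibility.

\emph{Step 1: freezing the coefficients.} Let $\epsilon=1/(16\nu)$, and take a dyadic $\mu\in[\lambda^{1-\epsilon},2\lambda^{1-\epsilon})$. Then $\mu_j\le\mu\le\lambda/4$. Put $U=P_{\le\mu}u$ and $w=u-U$, so that $P_\lambda u=P_\lambda w$. For $q\le3$,
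\begin{equation}\label{wb}
|\dx^qw|\les\mu^{q-6}\ \text{ everywhere},\qquad|\dx^qw|\les S_j\omega\mu^{q-5}\ \text{ on }Q_j .
\end{equation}
We work for $t_*\le t\le t_*+t_1$, where $t_1=C_1\Lambda\lambda^{-2}\le1/\Lambda$ and $C_1$ is chosen in Step 4.

Let $\bar a=f_{z_3}[U](\cdot,t_*)\gtrsim1$ and $\bar b=f_{z_2}[U](\cdot,t_*)$. These functions are bounded in $W^{3,\infty}$, and $JU$ is Lipschitz in time. Taylor's formula gives
\[
w_t=\bar aw_{xxx}+\bar bw_{xx}+F+h,\qquad F=f[U]-U_t,\qquad|h|\les t_1|Jw|+|w_x|+|w|+|Jw|^2 .
\]
The $x$-derivatives of order $q$ of $\bar a$, $\bar b$ and $F$ are $O(\mu^q)$ for every $q$. By \eqref{wb},
\[
|h|+|w_x|+|w|\les S_j\omega\Lambda\mu^{-4}\quad\text{on }Q_j .
\]

\emph{Step 2: reduction to the Airy equation.} Define
\[
y=\int_{x_*}^x\bar a^{-1/3}dx',\qquad\Psi=\bar a^{-1/3}\exp\Big(\frac13\int_{x_1}^x\frac{\bar b}{\bar a}\,dx'\Big).
\]
We have $\partial_y^3=\bar a\dx^3+\bar a_x\dx^2+O(1)\dx$ and $3\bar a\Psi_x=(\bar b-\bar a_x)\Psi$. Hence
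\[
\partial_y^3(\Psi w)=\Psi(\bar aw_{xxx}+\bar bw_{xx})+O\big(\Psi(|w_x|+|w|)\big).
\]
Also $|\bar b/\bar a-g[v](\cdot,0)|\les\mu^{-3}+\Lambda^{-1}$, so $\Psi\approx1/\omega$ on $[x_0-\nu,x_1+2]$.

Let $\rho$ be a smooth cutoff with bounded derivatives, equal to $1$ on $[x_*-\frac12,x_1+1]$ and supported in $[x_*-1,x_1+2]$. Then $W=\rho\Psi w$ satisfies
\[
W_t-W_{yyy}=\rho\Psi F+H+H',\qquad|H|\les(1+S_j)\Lambda\mu^{-4},\qquad|H'|\les\Lambda^\nu ,
\]
where $H'$ is supported in $x_*-1\le x\le x_*-\frac12$. The terms from derivatives of $\rho$ at the left end make up $H'$. Those at the right end are included in $H$, since there $\Psi\approx1$ and $|w_{xx}|+|w_x|+|w|\les\mu^{-4}$.

\emph{Step 3: localization in frequency.} Let $\Xi$ be the convolution kernel of $\dx^iP_\lambda$. Let $\rho_0$ be a cutoff equal to $1$ near $0$ and supported in $[-\frac14,\frac14]$. Up to a negligible error,
\[
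\dx^iP_\lambda u(x_*,t_*)=\int\phi(y)W(y,t_*)\,dy,\qquad\phi=\rho_0(x-x_*)\,\Xi(x_*-x)\,\bar a^{1/3}\Psi^{-1},
\]
and $\norm\phi_{L^1}\les\lambda^i\omega(x_*)$. The Fourier transform of $\phi$ in $y$ is
\[
\hat\phi(\xi)=\frac1{2\pi}\iint e^{-\mathrm i\xi y(x)+\mathrm i\xi'(x_*-x)}\,\hat\Xi(\xi')\,\rho_0(x-x_*)\Psi(x)^{-1}dx\,d\xi',
\]
and $|\xi'|\approx\lambda$ on the support of $\hat\Xi$. If $C_2$ is large and $|\xi|\notin[\lambda/C_2,C_2\lambda]$, the $x$-derivative of the phase has size at least $c(\lambda+|\xi|)$. Each integration by parts in $x$ then gains a factor $\mu/(\lambda+|\xi|)\les(\lambda+|\xi|)^{-\epsilon}$. Thus $\hat\phi(\xi)=O((\lambda+|\xi|)^{-q})$ for such $\xi$ and every $q$.

Let $\Pi$ be the multiplier in $y$ with symbol $\varsigma(\xi/\lambda)$, where $\varsigma\in C_c^\infty(\R\setminus\{0\})$ is even and equals $1$ on $[1/C_2,C_2]$. Then $\int\phi\,(W-\Pi W)\,dy$ is negligible. Since $\omega\gtrsim\Lambda^{-\nu}$, \eqref{step} will follow from
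\begin{equation}\label{PiW}
|\Pi W(y,t_*)|\les(1+S_j)\Lambda^{-1}\lambda^{-5}\qquad\text{for }y\in\operatorname{supp}\phi .
\end{equation}

\emph{Step 4: Duhamel's formula.} Let $\mathcal K_t(y)=\frac1{2\pi}\int e^{\mathrm i(t\xi^3-y\xi)}\varsigma(\xi/\lambda)\,d\xi$. Then
\begin{multline*}
\Pi W(y,t_*)=\int\mathcal K_{t_1}(y'-y)W(y',t_*+t_1)\,dy'\\
-\int_0^{t_1}\!\!\int\mathcal K_t(y'-y)(\rho\Psi F+H+H')(y',t_*+t)\,dy'dt .
\end{multline*}
The inequality $\norm{\mathcal K}_{L^1}^2\les\norm{\hat{\mathcal K}}_{L^2}\norm{\hat{\mathcal K}'}_{L^2}$ and nonstationary phase give, for $t\ge0$, some $c>0$ and every $q$,
\[
\norm{\mathcal K_t}_{L^1}\les(1+t\lambda^3)^{1/2},\qquad|\mathcal K_t(y)|\les\lambda(1+\lambda|y|+t\lambda^3)^{-q}\quad\text{if }y\le ct\lambda^2 .
\]
The function $W$ is supported where $|y'|\les\Lambda$. For $C_1$ large, the first term in Duhamel's formula is therefore negligible. So is the contribution of $H'$, because its support lies to the left of $\operatorname{supp}\phi$, at a distance bounded below. The function $\rho\Psi F$ has $y$-derivatives of order $q$ bounded by $C\Lambda^\nu\mu^q$, so integration by parts shows that its contribution is negligible too. Finally, $H$ contributes at most a constant times
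\[
t_1(t_1\lambda^3)^{1/2}(1+S_j)\Lambda\mu^{-4}\les(1+S_j)\Lambda^{5/2}\lambda^{-1/4}\lambda^{-5}\le(1+S_j)\Lambda^{-1}\lambda^{-5}.
\]
Here we used $4\epsilon\le\frac14$ and $\lambda\ge\Lambda^{14}$. This proves \eqref{PiW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
By reflection, it suffices to treat the open and closed part of $\cN$ on which $f_{z_3}>0$. Let $\cG'\subset\cG$ be the set of data having a neighborhood on which the infimum in \eqref{L} is uniformly bounded below. Put $\cB=\cN\setminus\cG'$. This set is closed in $\cN$, so it is a Baire space. A compactly supported perturbation changes $g[v]$ only on a fixed compact set. Hence, if $u_0\in\cB$, $e\in C_c^\infty$ and $u_0+e\in\cN$, then $u_0+e\in\cB$.

Let $O_\nu$ be the set of $v\in\cN$ for which there are a dyadic $\Lambda\ge C_\nu$ and an interval $I=[x_0,x_1]$ with $|I|\le\Lambda$ such that, with $N=\Lambda^{15}$ and $\omega$ as in \eqref{omega},
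\[
\tfrac12\Lambda^{-\nu}<\omega<2\ \text{ on }I,\qquad\omega(x_0)<2\Lambda^{-\nu},\qquad|P_Nv(x_0)|>2C_\nu N^{-5}\Lambda^{-\nu}.
\]
Each $O_\nu$ is open. Suppose $v$ belongs to infinitely many $O_\nu$. Then $v$ violates \eqref{L}, because $\int_Ig[v]=3\log\omega(x_0)$. It also has no solution. Indeed, a solution would satisfy the bounds in Proposition \ref{smoothing} for all large $\nu$, and the conclusion of that proposition contradicts $v\in O_\nu$.

We claim that $\cB\cap\bigcup_{\nu\ge\nu_0}O_\nu$ is dense in $\cB$ for each $\nu_0$. Fix $u_0\in\cB$, $m\ge4$, and a $Y^m$ ball about $u_0$ so small that $f_{z_3}$ is bounded below on it and $g$ is bounded. Fix $\nu\ge\max(\nu_0,15m)$. For every $L$ there are a datum $v$, as close to $u_0$ as we wish, and an interval $I'$ with
\[
\int_{I'}g[v]\,dx\le-L\log(2+|I'|).
\]
Cutting off $v-u_0$ outside $I'$, we may assume that $v-u_0\in C_c^\infty$ and that $v$ lies in the concentric ball of half the radius.

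Since $g$ is bounded, $|I'|\to\infty$ as $L\to\infty$. Take a dyadic $\Lambda\in[|I'|,2|I'|)$. For large $L$ we have $\Lambda\ge C_\nu$ and $\int_{I'}g[v]\le-3\nu\log\Lambda$. Let $I=[x_0,x_1]$ be a shortest subinterval for which the last inequality holds. By minimality, $\Lambda^{-\nu}\le\omega\le1$ on $I$ and $\omega(x_0)=\Lambda^{-\nu}$.

Take $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$, and put
\[
e(x)=10C_\nu N^{-5}\Lambda^{-\nu}\zeta(x-x_0)\cos\big(N(x-x_0)\big).
\]
For large $L$ we have $P_Ne(x_0)\ge5C_\nu N^{-5}\Lambda^{-\nu}$. Moreover $\norm e_{Y^m}\les C_\nu N^{-5}\to0$, so adding $e$ to $v$ changes $\log\omega$ by $o(1)$. Therefore one of $v$ and $v+e$ belongs to $O_\nu$. Both lie in $\cB$ and in the chosen ball, which proves the claim.

By Baire's theorem, the data lying in infinitely many $O_\nu$ form a dense $G_\delta$ subset of $\cB$. They violate \eqref{L}, so the open set $\cG$ does not meet $\cB$. Thus $\cG=\cG'$, and (b) follows.

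For (a), let $u_0\in\cG'$. The uniform bound holds for smooth $v$ in some $Y^k$ ball about $u_0$, with $k\ge4$. By mollifying $v-u_0$, it holds for all $v$ in that ball. If $g$ does not depend on $t$, this is \eqref{M}. The first part of (M) holds after decreasing $\delta$, so Theorem \ref{main} applies.
\end{proof}

\section{Proofs of the corollaries, and examples}

\begin{proof}[Proof of Corollary \ref{structure}]
Partition $I$ by points $x_l$, and replace $\tau$ by $t_l=\tau(x_l)$ on $[x_l,x_{l+1}]$. Integrate \eqref{struct} over each piece and sum. At an interior point the boundary terms cancel up to $O(|t_l-t_{l-1}|)$. The sum is therefore at least
\[
-C-C\int_I|\tau'|\,dx-C\norm v_{W^{3,p}}^p,
\]
with the last term absent if $p=\infty$. Refining the partition gives \eqref{M} with $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
If $p\le m$, Taylor's formula shows that $g$ is a total derivative plus $O(|z|^p)$ on compact sets where $f_{z_3}\ne0$. Corollary \ref{structure} then applies in both time directions.

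Let $p>m$. If $m=0$, then $g[v]\to g(0)\neq0$ at infinity, so \eqref{L} fails for $g$ or for $-g$. If $m\ge1$, there is $\phi\in C_c^\infty$ with $c=\int g_m[\phi]\,dx\ne0$. Otherwise the variational derivative of $\int g_m$ would vanish, and Euler's identity $mg_m=\sum z_j\partial_{z_j}g_m$ would make $g_m$ a total derivative. Thus $\int g[\epsilon\phi]\,dx=c\epsilon^m+O(\epsilon^{m+1})$.

Given $u_0\in\cN$ and $k$, cut $u_0$ off for large $|x|$. This is a small change in $Y^k$. Then add, far away, $L$ adjacent disjoint translates of $\epsilon\phi$, with $\epsilon=\epsilon_0L^{-1/p}$. This changes the datum by $O(\epsilon_0)$ in $Y^k$. It produces an interval of length $O(L)$ on which $\int g\sim c\epsilon_0^mL^{1-m/p}$ as $L\to\infty$. So $u_0$ does not belong to $\cG'=\cG$ for one of the two time directions, and Theorem \ref{iff}(b) applies.
\end{proof}

When $m$ is odd, replacing $\phi$ by $-\phi$ shows that both directions fail. In particular, for $u_t+u_{xxx}+uu_{xx}=0$ a generic datum in $W^{\infty,p}$ has no solution if $1<p<\infty$, whereas the problem is well-posed for $p=1$.

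\begin{proof}[Proof of Corollary \ref{degenerate}]
Put $q=\ell+v$, so that $u=e^q$ and $\dx=e^{-\alpha\ell/3}\partial_y$. Then $\dx^ju=e^{q-j\alpha\ell/3}Z_j$, where
\[
Z_1=q_y,\qquad Z_{j+1}=\partial_yZ_j+\big(q_y-\tfrac{j\alpha}3\ell_y\big)Z_j .
\]
Equation \eqref{deg} becomes
\[
v_t=e^{\alpha v}\big(Z_3+c_1Z_1Z_2+c_2Z_1^3\big)+c_3e^{\gamma v+(\gamma-\alpha/3)\ell}Z_1 .
\]
Since $\ell$ is bounded above and $\ell_y\in C_b^\infty$, the right side satisfies (H$_\infty$) with $p=\infty$. Its dispersion coefficient is $e^{\alpha v}$, so every datum is nondegenerate. The coefficient of $q_{yy}$ in $Z_3$ is $3q_y-\alpha\ell_y$, and hence
\[
g=(3+c_1)v_y+(3+c_1-\alpha)\ell_y .
\]
For every bounded $v$, property \eqref{L} is therefore equivalent to \eqref{degcond}. Apply Theorem \ref{iff}.
\end{proof}

\subsection*{Examples}
The profiles $e^{-x^2}$, $\sech x$ and $(1+x^2)^{-d}$, $d>0$, are admissible on $\R$. They satisfy $|\ell_y|\les(1+|y|)^{-1}$, so \eqref{degcond} holds for every equation \eqref{deg}.

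On $(-1,1)$, the profile $(1+x)^{d_-}(1-x)^{d_+}$ is admissible when $d_\pm\ge3/\alpha$. At an endpoint with $d_\pm>3/\alpha$ we again have $|\ell_y|\les|y|^{-1}$. At an endpoint with $d_\pm=3/\alpha$, $\ell_y$ tends to a nonzero constant, which is positive on the left and negative on the right. If $3+c_1-\alpha>0$, condition \eqref{degcond} therefore holds exactly when $d_+>3/\alpha$.

After a reflection and a rescaling of time, the Rosenau--Hyman equation $K(m,n)$ \cite{RH},
\[
u_t+(u^m)_x+(u^n)_{xxx}=0,\qquad n>1,\quad m\ge(n+2)/3,
\]
has the form \eqref{deg} with $\alpha=n-1$ and $3+c_1-\alpha=2n+1$. The solution extended by zero solves this equation on the whole line, because $u_t$, $\dx(u^m)$ and $\dx^j(u^n)$ for $j\le3$ are all $O(\varrho)$.

The model of \cite{GHM} corresponds, after reflection, to $\alpha=2$ and $c_1=4$. The critical endpoint $d_-=\frac32$, which is left aside there, is included here. The failure of \eqref{degcond} at the other critical endpoint is consistent with the ill-posedness results of \cite{JO}. For the Harry Dym equation $u_t=u^3u_{xxx}$ we have $3+c_1-\alpha=0$, so every admissible profile is allowed.

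\end{document}
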